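\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}}

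\begin{document}
\parindent0pt

\title{Indecomposable modules over weighted surface algebras of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted surface algebras are the principal examples of tame symmetric algebras of period four. Their tameness is known through a degeneration argument, which does not describe their modules. We classify the indecomposable modules over the weighted surface algebras of closed surfaces, for triangulations whose triangles can be grouped into adjacent pairs, in every characteristic. This yields the indecomposable objects of the cluster categories of closed surfaces, and the indecomposable modules of all $2$-blocks with generalized quaternion defect groups and three simple modules.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Throughout, $K$ is an algebraically closed field of arbitrary characteristic. Algebras are finite-dimensional over $K$, and modules are finite-dimensional right modules, unless we say otherwise. \smallskip

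The tame symmetric algebras of period four generalize the blocks of finite groups with generalized quaternion defect groups \cite{E}. Their classification is governed by the weighted surface algebras of Erdmann and Skowro\'nski \cite{WSA,WSA-GV}. Apart from two exotic families, these exhaust the algebras with at least three simple modules whose Gabriel quiver is $2$-regular \cite{AGQT}, or, by a recent theorem of Erdmann, Hajduk and Skowyrski \cite{EHS}, biregular. \smallskip

The reason to single out tame algebras is that one may hope to list their indecomposable modules. For algebras of dihedral and semidihedral type there are well-known methods to do so \cite{Rin,BD,BR,CB3}. For the Jacobian algebras of surfaces with non-empty boundary, one can choose a triangulation which gives a gentle or skew-gentle algebra \cite{ABCP,QZ,AP}. Closed surfaces have no such triangulations. Their algebras, like those of quaternion type, were shown to be tame by degenerating them to algebras known to be tame \cite{Ho2,GLS,WSA}. This bounds the number of parameters, but it does not produce the modules. As far as we know, no list of the indecomposable modules was available for the algebras of non-polynomial growth considered below. The aim of this paper is to give one. \medskip

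Let $\La=\La(Q,f,m_\bullet,c_\bullet)$ be a weighted surface algebra (see Section \ref{sec:3}). For an arrow $\alpha$, let $q_\alpha$ be the product of its weight and the length of its $g$-orbit. We make three assumptions.
\begin{enumerate}
\item[(A)] The permutation $f$ fixes no arrow. Thus $(Q,f)$ comes from a triangulation of a closed oriented surface with punctures.
\item[(B)] We have $q_\alpha\geqslant 3$ for all arrows, and $q_\alpha\geqslant 4$ for at least one.
\item[(C)] There is a set $J$ of vertices such that each $f$-orbit contains exactly one arrow ending in $J$.
\end{enumerate}
The second half of (B) only removes the tetrahedral algebras. Condition (C) says that the arcs in $J$ group the triangles into adjacent pairs. By Petersen's theorem on cubic graphs, it holds whenever no arc separates the surface. Apart from spheres with at most four punctures, every closed punctured surface has a triangulation which satisfies (A)--(C) for all weights (Lemma \ref{lem:triang}). \smallskip

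Let $e$ be the sum of the idempotents at the vertices outside $J$. Then $\Ga=e\La e$ is a Brauer graph algebra, so its indecomposable non-projective modules are string and band modules. In Sections \ref{sec:3} and \ref{sec:4} we attach to $\Ga$ the following explicit data:
\begin{itemize}
\item a set of $2|J|$ \emph{sides}, and for each side $u$ a homogeneous tube of band modules $L_u[r]$, $r\geqslant 1$;
\item for each side $u$ a set $\Xi_u$ of infinite strings, called the \emph{rays} on that side;
\item an involution $\xi\mapsto\xi^*$ without fixed points on the set $\Xi$ of all rays.
\end{itemize}
A \emph{word} is a periodic doubly infinite sequence
$$w=(\dots,\xi_0,n_0,\xi_1,n_1,\xi_2,n_2,\dots),\qquad \xi_i\in\Xi,\ n_i\in\bZ,$$
in which $\xi_i^*$ and $\xi_{i+1}$ lie on the same side for all $i$. Its inverse is obtained by reading it backwards and replacing each $\xi_i$ by $\xi_i^*$. Two words are \emph{equivalent} if one is a shift of the other or of its inverse. A word is \emph{symmetric} if it is a shift of its own inverse. We put
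$$A_w=K\langle x,y\rangle/(x^2-x,\ y^2-y)\ \text{ if $w$ is symmetric},\qquad A_w=K[T,T^{-1}]\ \text{ otherwise}.$$
These two algebras are infinite-dimensional. Their finite-dimensional indecomposable modules are well known, from the four subspace problem and the Jordan normal form respectively.

\begin{mthm}
Let $\La$ be a weighted surface algebra satisfying {\rm (A)--(C)}. The following is a complete list, without repetitions, of the indecomposable $\La$-modules up to isomorphism.
\begin{enumerate}
\item[(i)] The simple modules $S_j$, for $j\in J$.
\item[(ii)] One module with restriction $N$ to $\Ga$, for each indecomposable $\Ga$-module $N$ which is projective, a periodic string module, or a band module different from all $L_u[r]$.
\item[(iii)] Four modules with restriction $L_u[r]$, for each side $u$ and each $r\geqslant 1$.
\item[(iv)] One module $Z(w,L)$, for each equivalence class of words $w$ and each isomorphism class of finite-dimensional indecomposable $A_w$-modules $L$.
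\end{enumerate}
\end{mthm}

The proof is constructive, see Section \ref{subsec:explicit}. Derived equivalent self-injective algebras are stably equivalent \cite{Ric}, so the list carries over to every algebra derived equivalent to such a $\La$. In this way we obtain the indecomposable modules of all $2$-blocks with generalized quaternion defect groups and three simple modules (Corollary \ref{cor:blocks}). We also obtain the indecomposable objects of the cluster categories of closed surfaces (Corollary \ref{cor:cluster}). \smallskip

The theorem does not cover all weighted surface algebras. We do not treat border loops, that is, arrows fixed by $f$. In particular, the local algebras of quaternion type and the blocks with two simple modules are not included. Algebras with virtual arrows, and triangulations violating (C), are reached only through derived equivalences, such as those induced by flips \cite{Dem}. \smallskip

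The proof has three steps. First, a $\La$-module amounts to a $\Ga$-module together with one subspace in each of $2|J|$ Tate cohomology groups. Second, we compute how homomorphisms of $\Ga$-modules act on these groups. Third, we transform the resulting subspace problem into a clan, or bundle of semichains, whose representations were classified by Bondarenko and Crawley-Boevey \cite{Bo,CB2}. The idea of restricting modules to a simpler algebra and recording the lost information in a matrix problem is classical. The way we separate local data from gluing data in the third step is modelled on the work of Drozd and Greuel on singular curves \cite{DG} and of Burban and Drozd on nodal algebras \cite{BuD}. \medskip

Section \ref{sec:2} collects the facts on strings and clans that we quote. The three steps occupy Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} contains the proof of the Main Theorem and the applications.

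\section{Basic notions}\label{sec:2}

Paths are composed from left to right, and $s(\alpha)$, $t(\alpha)$ are the source and target of an arrow $\alpha$. In a $2$-regular quiver, $\ba$ is the other arrow with source $s(\alpha)$. We write $P_i$ and $S_i$ for the indecomposable projective and the simple module at a vertex $i$, and $D=\Hom_K(-,K)$. Over a symmetric algebra we have $\tau=\Omega^2$, and Tate cohomology satisfies $\tExt{}^0=\sHom$ and $\tExt{}^{-1}(X,Y)\cong D\sHom(Y,X)$. \smallskip

We call an additive functor between Krull--Schmidt categories a \emph{reduction} if it is full, dense, and sends non-zero objects to non-zero objects. The kernel of a reduction lies in the radical. Hence a reduction induces a bijection between the isomorphism classes of indecomposable objects.

\subsection{Brauer graph algebras}\label{subsec:bga}

Let $R$ be a connected $2$-regular quiver and $\sigma$ a permutation of its arrows with $s(\sigma b)=t(b)$. Put $\rho b=\overline{\sigma b}$. Choose integers $\nu_b\geqslant 2$ and scalars $c_b\in K^*$, both constant on $\rho$-orbits, with $\nu_b$ a multiple of the length of the $\rho$-orbit of $b$. Let
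$$l_b=\rho(b)\rho^2(b)\cdots\rho^{\nu_b-1}(b),$$
a path from $t(b)$ to $s(b)$. The associated Brauer graph algebra $\Ga$ is the quotient of $KR$ by the relations $b\,\sigma(b)=0$ and $c_b\,b\,l_b=c_{\bar b}\,\bar b\,l_{\bar b}$. The $\sigma$-orbits are called \emph{faces}. \smallskip

The algebra $\Ga$ is symmetric, and $\Ga/\soc\Ga$ is a string algebra whose maximal non-zero paths are the $l_b$. So the indecomposable non-projective $\Ga$-modules are the string and band modules \cite{WW,BR}. We identify a string with its module, equipped with the standard basis. \smallskip

Let $x$ be a basis vector of a string, at the vertex $s(b)$. We say that the direct letter $b$ and the inverse letter $(\sigma^{-1}b)^{-1}$ leave $x$ \emph{in position} $b$. There are two positions at $x$, namely $b$ and $\bar b$, and the string has at most one letter leaving $x$ in each of them. An \emph{end} of the string is a pair $(x,b)$ such that no letter leaves $x$ in position $b$. Every string has exactly two ends. The \emph{cohook} at $b$ is the string
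$$\kappa_b=l_{\sigma^{-1}b}\,(\sigma^{-2}b)^{-1}.$$
It begins with an end in position $b$, and it can be followed by $\kappa_{\sigma^{-2}b}$. We will use the following facts.

\begin{enumerate}
\item[(S1)] \cite{CB1} For strings $N,N'$, the space $\Hom_\Ga(N,N')$ has a basis of \emph{graph maps}. A graph map identifies a substring of $N$, whose adjacent arrows point away from it, with a substring of $N'$, whose adjacent arrows point towards it.
\item[(S2)] \cite{BR} If $N$ is a sufficiently long string, then $\tau N$ is obtained by one operation at each end $(x,b)$. If the string can be prolonged by the direct letter $b$ at $x$, then one attaches the cohook $\kappa_{\sigma^2b}$. Otherwise the string, read from $x$, begins with $l_b^{-1}$ followed by a direct letter, and this \emph{hook} is deleted.
\item[(S3)] \cite{BR,HPR} If $\Ga$ is representation-infinite, a periodic string lies in a stable tube whose mouth consists of strings of the form $l_b$. The band modules with a fixed band and a fixed parameter form a homogeneous tube.
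\end{enumerate}

\subsection{Clans}\label{subsec:clans}

We need only clans in which no word can terminate. Such a \emph{clan} consists of a set $\Xi$ with an involution $*$ without fixed points, a totally ordered set $\fL_\xi$ of \emph{letters} for each $\xi\in\Xi$, and an involution $\lambda\mapsto\lambda^{-1}$ on the disjoint union of the $\fL_\xi$. A letter is \emph{special} if $\lambda=\lambda^{-1}$. A \emph{representation} of the clan consists of
\begin{itemize}
\item finite-dimensional spaces $W_\xi=W_{\xi^*}$, almost all zero;
\item for each $\xi$ a descending filtration of $W_\xi$ indexed by $\fL_\xi$, with subquotients $\gr_\lambda$ whose dimensions add up to $\dim W_\xi$;
\item mutually inverse isomorphisms $\gr_\lambda\cong\gr_{\lambda^{-1}}$ for the letters which are not special;
\item a decomposition $\gr_\lambda=\gr_\lambda^+\oplus\gr_\lambda^-$ for each special letter.
\end{itemize}
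Morphisms are families of linear maps respecting these data. A \emph{word} is a periodic sequence of letters $(\lambda_i)_{i\in\bZ}$ such that $\lambda_i^{-1}\in\fL_\xi$ implies $\lambda_{i+1}\in\fL_{\xi^*}$. Its inverse is $(\lambda_{-i}^{-1})_{i\in\bZ}$. Equivalence, symmetry and the algebra $A_w$ are defined as in the introduction.

\begin{thm}[\cite{Bo,CB2}]\label{thm:clan}
The isomorphism classes of indecomposable representations of such a clan correspond bijectively to the pairs consisting of an equivalence class of words $w$ and an isomorphism class of finite-dimensional indecomposable $A_w$-modules.
\end{thm}

In the language of \cite{Bo}, these are the representations of a bundle of semichains in which all matrices are invertible. A representation involves only finitely many letters, so it is harmless that our sets are infinite.

\section{Weighted surface algebras}\label{sec:3}

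Let $Q$ be a connected $2$-regular quiver and $f$ a permutation of its arrows with $s(f\alpha)=t(\alpha)$ and $f^3=1$. Put $g\alpha=\overline{f\alpha}$. Choose weights $m_\alpha\geqslant 1$ and parameters $c_\alpha\in K^*$, constant on $g$-orbits, and let $q_\alpha$ be $m_\alpha$ times the length of the $g$-orbit of $\alpha$. Let $A_\alpha$ and $B_\alpha$ be the paths $\alpha\, g(\alpha)g^2(\alpha)\cdots$ of lengths $q_\alpha-1$ and $q_\alpha$. When all $q_\alpha\geqslant 3$, the \emph{weighted surface algebra} $\La$ is the quotient of $KQ$ by the relations
\begin{equation}\label{eq:rel}
\alpha f(\alpha)=c_{\ba}A_{\ba},\qquad \alpha f(\alpha)\,g(f(\alpha))=0,\qquad \alpha\, g(\alpha)f(g(\alpha))=0 .
\end{equation}
From now on we assume (A)--(C). By \cite[Theorems 1.1, 1.2 and Section 5]{WSA}, the algebra $\La$ is symmetric and all its simple modules have period four. Moreover, if $i=s(\alpha)$, then $P_i$ has a basis consisting of the proper initial subpaths of $B_\alpha$ and $B_{\ba}$, together with $c_\alpha B_\alpha=c_{\ba}B_{\ba}$.

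\subsection{The algebra $\Ga$}

By (A) and (C), no arrow has both its source and its target in $J$. A vertex $j\in J$ lies on two different $f$-orbits
$$j\xrightarrow{\ \alpha\ }i\xrightarrow{\ \beta\ }k\xrightarrow{\ \gamma\ }j,\qquad
j\xrightarrow{\ \alpha'\ }i'\xrightarrow{\ \beta'\ }k'\xrightarrow{\ \gamma'\ }j,$$
where $i,k,i',k'\notin J$ need not be distinct. We have $g\gamma=\alpha'$ and $g\gamma'=\alpha$. Put $a=\gamma\alpha'$ and $a'=\gamma'\alpha$. Let $R$ be the quiver with vertex set $Q_0\setminus J$ and with the four arrows $\beta,a,\beta',a'$ for each $j\in J$. It is connected and $2$-regular. Let $\sigma$ be the product of the cycles $(\beta\ a\ \beta'\ a')$. Then $\rho$ sends an arrow of $R$ to the next one along the same $g$-cycle of $Q$. For an arrow $b$ of $R$, let $c_b$ be the parameter of this $g$-cycle, and $\nu_b$ the number of arrows of $R$ needed to write the corresponding path $B_\alpha$.

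\begin{lemma}\label{lem:gamma}
The algebra $\Ga=e\La e$ is the Brauer graph algebra given by $(R,\sigma,\nu_\bullet,c_\bullet)$. Every face contains an arrow $b$ with $\nu_b\geqslant 3$.
\end{lemma}

\begin{proof}
Arrows of $R$ have length at most two in $Q$, so $\nu_b\geqslant 2$. The products $\beta a$ and $a\beta'$ vanish by \eqref{eq:rel}, and so do $\beta'a'$ and $a'\beta$. The first claim now follows from the basis of $\La$. \smallskip

Suppose that $\nu_b=2$ for the four arrows $b$ of a face. Then these arrows and the four arrows $\rho b$ form a set closed under $\sigma$ and $\rho$. As $R$ is connected, $\nu_b=2$ for all arrows. The sums $\sum_{\alpha\in Q_1}1/q_\alpha$ and $\sum_{b\in R_1}1/\nu_b$ both equal the sum of the inverse weights of the $g$-orbits. The second sum is $2|J|$, and $Q$ has $6|J|$ arrows. This forces $q_\alpha=3$ for all $\alpha$, contrary to (B).
\end{proof}

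A \emph{side} is an orbit of $\sigma^2$. Thus the face of $j$ consists of the two sides $u=\{\beta,\beta'\}$ and $\sigma u=\{a,a'\}$. For a $\Ga$-module $N$ and any side $u$, put
$$C_u(N)=\bigoplus_{b\in u}Ne_{s(b)}.$$
We write $(x,b)$ for an element $x$ of the summand indexed by $b$. Define $d:C_u(N)\to C_{\sigma u}(N)$ by
\begin{equation}\label{eq:d}
d(x,b)=(xb,\ \sigma b)\pm c_{\sigma^{-1}b}\,(x\,l_{\sigma^{-1}b},\ \sigma^{-1}b),
\end{equation}
with the minus sign when $b$ is an arrow of $Q$ and the plus sign otherwise. We have $b\,\sigma(b)=0$ and $l_b\,l_{\sigma^{-1}b}=0$ in $\Ga$. Together with the commutativity relations, this gives $d^2=0$. Let $H_u(N)$ be the homology of this complex at $C_u(N)$, and put $H(N)=\bigoplus_uH_u(N)$. \smallskip

The complex is obtained by applying $\Hom_\Ga(-,N)$ to a $2$-periodic complex of projective modules. Let $L_u$ be the cokernel of its differential ending in $\bigoplus_{b\in u}P_{s(b)}$. Thus $\Hom_\Ga(L_u,N)$ is the kernel of $d$ on $C_u(N)$.

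\begin{lemma}\label{lem:complex}
This complex of projective modules is exact, and $L_u$ is a band module of multiplicity one for the band $\kappa_b\kappa_{\sigma^{-2}b}$, $b\in u$. Consequently $\Omega L_u\cong L_{\sigma u}$ and
$$H_u\cong\sHom_\Ga(L_u,-),\qquad H_{\sigma u}\cong D\sHom_\Ga(-,L_u),\qquad H_u\circ\tau\cong H_u .$$
\end{lemma}

\begin{proof}
The module $L_u$ has generators $x_b$, $b\in u$, and $x_bb$ is a non-zero multiple of $x_{\sigma^2b}\,l_{\sigma b}$. Hence $x_b\,b\,\rho(b)=0$, and $L_u$ is spanned by the products of the $x_b$ with the initial subpaths of $l_{\sigma^{-1}b}$. So $\dim L_u\leqslant\sum_{b\in\sigma u}\nu_b$. Each term of the complex has dimension $\sum_{b\in u\cup\sigma u}\nu_b$, and in a complex this number is at most $\dim L_u+\dim L_{\sigma u}$. Therefore equality holds throughout. It follows that the complex is exact and that the spanning set is a basis. The remaining claims follow, since we now have a $2$-periodic complete resolution of $L_u$.
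\end{proof}

\subsection{Modules as subspaces}

Let $\cS$ be the category of pairs $(N,V)$, where $N$ is a $\Ga$-module and $V$ is a family of subspaces $V_u\subseteq H_u(N)$, one for each side. Morphisms are the homomorphisms of $\Ga$-modules which respect these subspaces.

\begin{prop}\label{prop:subspace}
There is a reduction from the category of $\La$-modules without direct summands $S_j$, $j\in J$, to $\cS$. It sends a module $Z$ to a pair $(Ze,V)$.
\end{prop}

\begin{proof}
Fix $j\in J$ and let $u=\{\beta,\beta'\}$. As $S_j$ has period four, the minimal projective presentation of $\rad P_j$ has the form $P_k\oplus P_{k'}\to P_i\oplus P_{i'}$. Its terms lie in $\add(e\La)$, so multiplication gives an isomorphism $e_j\La e\otimes_\Ga e\La\cong\rad P_j$. Hence $\La e\otimes_\Ga e\La\cong\La e\La$, and $\La$ is the direct sum of this ideal and the spaces $Ke_j$, $j\in J$. It follows that a $\La$-module $Z$ is the same thing as a $\Ga$-module $N=Ze$ together with, for each $j\in J$, a factorization
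\begin{equation}\label{eq:fact}
X=N\otimes_\Ga e\La e_j\longrightarrow Ze_j\longrightarrow Y=\Hom_\Ga(e_j\La e,N)
\end{equation}
of the canonical linear map $X\to Y$. \smallskip

We identify this map. The first relation in \eqref{eq:rel} gives
$$\alpha\beta=c_a\alpha'l_a,\qquad \beta\gamma=c_{a'}l_{a'}\gamma',\qquad \gamma\alpha=c_\beta l_\beta,$$
and three more equations with primed and unprimed symbols exchanged. So the generators $\alpha,\alpha'$ of $e_j\La e$ satisfy the relations of $L_u$. Both modules have dimension $\nu_a+\nu_{a'}$, hence $e_j\La e\cong L_u$. Likewise, the generators $\gamma,\gamma'$ give a surjection of left modules $C_{\sigma u}(\Ga)/dC_u(\Ga)\to e\La e_j$, and it is bijective by Lemma \ref{lem:complex} and a count of dimensions. Thus
$$X=C_{\sigma u}(N)/dC_u(N),\qquad Y=\ker\big(d:C_u(N)\to C_{\sigma u}(N)\big).$$
By the formulas for $\gamma\alpha$, $\gamma\alpha'$, $\gamma'\alpha$ and $\gamma'\alpha'$, the canonical map $X\to Y$ is induced by $d$. Its kernel is $H_{\sigma u}(N)$ and its cokernel is $H_u(N)$. \smallskip

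Let $V_{\sigma u}$ be the kernel of $X\to Ze_j$, and $V_u$ the image of $Ze_j$ in $H_u(N)$. This defines the functor. The module $Z$ has no summand $S_j$ exactly when the kernel of $Ze_j\to Y$ lies in the image of $X$. Such a factorization is isomorphic to one with
\begin{equation}\label{eq:Zj}
Ze_j=X/V_{\sigma u}\oplus\widetilde V_u,
\end{equation}
where $\widetilde V_u\subseteq Y$ is a subspace mapping isomorphically onto $V_u$. Every choice of subspaces occurs, so the functor is dense. A morphism in $\cS$ induces a map on $X/V_{\sigma u}$, and sends $\widetilde V_u$ into the image of the second map of the other factorization. It therefore lifts to the middle terms, and the functor is full. Finally, $N=0$ forces $Z=0$.
\end{proof}

\section{Strings, bands and faces}\label{sec:4}

We now determine $H$ on the indecomposable $\Ga$-modules and on the maps between them. \smallskip

For a string $N$, consider the graph whose nodes are the pairs $(x,b)$, with $x$ a basis vector at the vertex $s(b)$. Two nodes are joined if one occurs in the image of the other under $d$. The first term of \eqref{eq:d} gives the \emph{short} edges and the second the \emph{long} edges. A short edge at $(x,b)$ uses the letter leaving $x$ in position $b$, and a long edge uses the letter in position $\bar b$. So each node lies on at most one edge of each kind, and the nodes without a short edge are exactly the ends of $N$. No node has both an incoming and an outgoing edge, because $bl_b$ and $l_bb$ act as zero. Hence the components of the graph are zigzag paths in which short and long edges alternate. \smallskip

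The complex is the direct sum of the complexes spanned by the components. A component with an even number of nodes is exact, and a component with an odd number of nodes has one-dimensional homology. The number of nodes is odd precisely when the component contains exactly one end.

\subsection{Periodic modules}

\begin{lemma}\label{lem:perstring}
If $N$ is a periodic string, then $H(N)=0$.
\end{lemma}

\begin{proof}
The two ends of the string $l_b$ are joined by a long edge, so $H$ vanishes on it. Now use (S3) and the fact that $H$ is cohomological.
\end{proof}

Let $\mathsf B_u$ be the cyclic word $\kappa_b\kappa_{\sigma^{-2}b}$, where $b\in u$. Its inverse letters are the two arrows of $u$. So it is primitive, and different sides give different cyclic words. Moreover,
\begin{equation}\label{eq:noinv}
\mathsf B_u\neq\mathsf B_{u'}^{-1}\quad\text{for all sides }u,u'.
\end{equation}
Indeed, equality would force the direct runs of both words to have length one. For $\mathsf B_u$ this gives $\nu_b=2$ for $b\in\sigma u$. The direct runs of $\mathsf B_{u'}$ would be the arrows of $u$, so $\nu_b=2$ also for $b\in u$. This contradicts Lemma \ref{lem:gamma}. \smallskip

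Let $L_u=L_u[1],L_u[2],\dots$ be the modules in the homogeneous tube of $L_u$.

\begin{lemma}\label{lem:band}
The functor $H$ vanishes on all band modules other than the $L_u[r]$. On $L_u[r]$, the functors $H_u$ and $H_{\sigma u}$ are one-dimensional and all others vanish. The inclusion $L_u[r]\to L_u[r+1]$ is bijective on $H_u$ and zero on $H_{\sigma u}$. The surjection $L_u[r+1]\to L_u[r]$ is zero on $H_u$ and bijective on $H_{\sigma u}$.
\end{lemma}

\begin{proof}
Form the same graph for a band, each node now carrying a copy of $K^r$. There are no ends, so the components which are paths are exact. A component which is a cycle reads a power of some $\mathsf B_u$. By \eqref{eq:noinv} and the remarks before it, this happens only if the band is $\mathsf B_u$, and then there is exactly one such component. Its homology consists of the kernel (in $H_u$) and the cokernel (in $H_{\sigma u}$) of $T-\mu$. Here $T$ is the Jordan block defining the band module, and $\mu\in K^*$ depends only on $u$. Since $H_u(L_u)\neq 0$, the parameter of $L_u$ is $\mu$. All claims follow.
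\end{proof}

\subsection{Rays}

Call a string \emph{coiled} if, read from either end, it begins with a cohook. By (S2), $\tau$ attaches a further cohook at both ends of a long coiled string. \smallskip

Let $N$ be a non-periodic string. Then $\tau^kN$ is coiled for all large $k$. To see this, note that the lengths of the $\tau^kN$ tend to infinity. Once a cohook has been attached at an end, cohooks are attached there at all later steps. Deleting a hook lowers the length of the socle by one, and attaching a cohook raises it by at most one. So if hooks were deleted at one end forever, the socles, and hence the strings, would have bounded length. \smallskip

Let $\ve$ be an end of a non-periodic coiled string, with position in the side $u$. Read the string from $\ve$, and continue it beyond the other end by attaching infinitely many cohooks there. This gives an infinite string $w_\ve$. By \eqref{eq:noinv}, it does not consist of cohooks forever. Fix once and for all an arrow $b_u$ in each side $u$. We can write uniquely
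$$w_\ve=\kappa^p\xi,\qquad p\geqslant 0,$$
where $\kappa^p$ stands for $p$ consecutive cohooks, and $\xi$ begins with an end in position $b_u$ but does not begin with two cohooks. We call $\xi$ the \emph{ray} and $-p$ the \emph{level} of $\ve$. Let $\Xi_u$ be the set of rays obtained in this way, and $\Xi$ the disjoint union of the $\Xi_u$. \smallskip

The ray $\xi$ of one end determines the ray $\xi^*$ of the other end. For all sufficiently negative $n$ and $n^*$ there is exactly one string $N(\xi;n,n^*)$ with an end of level $n$ and ray $\xi$, whose other end has level $n^*$. We have $\xi^*\neq\xi$, because no non-trivial string equals its inverse. Moreover,
$$\tau N(\xi;n,n^*)=N(\xi;n-1,n^*-1),$$
and we use this formula to define $N(\xi;n,n^*)$ for all integers $n,n^*$. Thus every non-periodic string is of this form, and the only coincidences are $N(\xi;n,n^*)=N(\xi^*;n^*,n)$. We call $(n,\xi)$ and $(n^*,\xi^*)$ the \emph{labels} of this string. \smallskip

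Two different infinite strings which begin with an end in the same position first differ at a place where one has a direct letter and the other an inverse letter. We declare the one with the direct letter to be smaller. This orders each $\Xi_u$ totally. A string can leave a sequence of cohooks only by an inverse letter, since the paths $l_b$ are maximal. Hence, for $\xi,\eta\in\Xi_u$ and $p\equiv p'\pmod 2$,
\begin{equation}\label{eq:order}
\kappa^p\xi<\kappa^{p'}\eta\quad\Longleftrightarrow\quad p\geqslant p'+2,\ \text{ or }\ p=p'\text{ and }\xi<\eta .
\end{equation}
We define a partial order on $\bZ\times\Xi_u$ by
$$(n,\xi)\preceq(m,\eta)\quad\Longleftrightarrow\quad n\leqslant m-2,\ \text{ or }\ n\leqslant m\text{ and }\xi\leqslant\eta .$$

\begin{prop}\label{prop:hom}
For each non-periodic string $N$ one can choose a basis of $H(N)$, with one vector $v_{n,\xi}\in H_u(N)$ for each label $(n,\xi)\in\bZ\times\Xi_u$ of $N$, so that the following holds. For non-periodic strings $N,N'$, the maps $H(N)\to H(N')$ induced by homomorphisms form the span of
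\begin{enumerate}
\item[(a)] the matrix units $v_{n,\xi}\mapsto v_{m,\eta}$, where $\xi,\eta$ lie on the same side and either $n\leqslant m-2$, or $n\leqslant m$ and $\xi<\eta$;
\item[(b)] the map with $v_{n,\xi}\mapsto v_{m,\xi}$ and $v_{n^*,\xi^*}\mapsto v_{m^*,\xi^*}$, provided that $N=N(\xi;n,n^*)$ and $N'=N(\xi;m,m^*)$ with $n\leqslant m$ and $n^*\leqslant m^*$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1.} Fix finitely many non-periodic strings and apply a high power of $\tau$ to them. We prove the statement for the resulting coiled strings. \smallskip

Let $\ve$ be an end of such a string $N$, with $w_\ve=\kappa^p\xi$. Let $x_0$ be the basis vector at $\ve$, and $x_k$ the basis vector reached after $k$ initial cohooks of $w_\ve$. The component of $\ve$ in the graph is the zigzag whose sources are the $x_k$, in positions which alternate between the two arrows of the side. Its homology is spanned by a cycle $\sum_k\mu_kx_k$ with all $\mu_k\neq 0$, where $\mu_{k+1}/\mu_k$ depends only on the position of $x_k$. Let $v_\ve$ be the class of this cycle, normalized by $\mu_p=1$. The two classes $v_\ve$ form the \emph{standard basis} of $H(N)$. The node $\ve$ occurs in no boundary. So the coefficient of $v_\ve$ in the class of a cycle can be read off from the coefficient of that node. \smallskip

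Now let $\ve'$ be an end of $N'$, with $w_{\ve'}=\kappa^{p'}\eta$ and first basis vector $x_0'$. A graph map $\theta:N\to N'$ has a non-zero entry from $v_\ve$ to $v_{\ve'}$ if and only if $\theta(x_k)=x_0'$ for some $x_k$ in the same position as $\ve'$. In this case $\theta$ identifies an initial part of $N'$, read from $\ve'$, with the part of $N$ which starts at $x_k$ and leads away from $\ve$. The condition of (S1) holds automatically at $x_k$. Thus for each $k$ there is at most one such $\theta$, and its existence is decided where the two strings part. \smallskip

Let $w$ be obtained from $w_\ve$ by deleting its first $k$ cohooks. If $k>p$, then $w$ does not begin with a cohook, while $w_{\ve'}$ does, and $\theta$ does not exist. So assume that $k\leqslant p$ and $w=\kappa^{p-k}\xi$. Note that $p-k\equiv p'\pmod 2$. \smallskip

Suppose that $w\neq w_{\ve'}$. Their first difference occurs within a bounded number of letters after the first $\min(p-k,p')$ cohooks, and the bound does not depend on the power of $\tau$. Since this power is high, the difference occurs inside both $N$ and $N'$. By (S1), $\theta$ exists if and only if $w<w_{\ve'}$. Its image does not contain the other end of $N'$, so it induces a non-zero multiple of a matrix unit. By \eqref{eq:order}, a suitable $k$ exists if and only if $p\geqslant p'+2$, or $p\geqslant p'$ and $\xi<\eta$. This gives exactly the maps in (a). \smallskip

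Suppose that $w=w_{\ve'}$, so that $\xi=\eta$ and $k=p-p'\geqslant 0$. Then $\theta$ exists if and only if $N$ has at least as many cohooks as $N'$ at the other end. It is the surjection which removes cohooks at both ends. By our normalization it induces the map in (b). \smallskip

{\it Step 2.} By Lemma \ref{lem:complex}, we can transport the standard basis of $H(\tau^kN)$ to $H(N)$ for any large $k$. We claim that the result is independent of $k$, up to rescaling the two vectors and applying an automorphism of $N$. Call the vectors $v,v^*$. The claim is clear if they belong to different sides, so assume that they do not. \smallskip

Suppose that the labels are comparable, with that of $v$ the smaller. By Step 1, $\End(N)$ acts through the span of the identity and the matrix unit $v\mapsto v^*$. So the line $Kv^*$ is intrinsic, and $\Aut(N)$ permutes its complements transitively. \smallskip

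Suppose that the labels are incomparable, say $N=N(\xi;n,n+1)$ with $\xi^*<\xi$. By Step 1, the maps of rank one induced by homomorphisms from $N$ to $N(\xi;n,n+2)$ all have kernel $Kv^*$. Those induced by homomorphisms to $N(\xi;n+1,n+1)$ all have kernel $Kv$. In both cases such maps exist, so both lines are intrinsic. This proves the claim. \smallskip

{\it Step 3.} Choose one transported basis for each $N$. By Steps 1 and 2 the proposition holds, except that the two entries of the map in (b) are unknown non-zero scalars. In view of (a), their ratio matters only if $m-n$ and $m^*-n^*$ both lie in $\{0,1\}$. For fixed $\xi$, we thus have a ratio attached to each edge of a connected graph with vertex set $\bZ^2$. By Steps 1 and 2, on each finite subgraph the ratios can be made equal to $1$ by rescaling basis vectors. So their product along any closed walk is $1$, and we can make all of them equal to $1$ simultaneously.
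\end{proof}

\section{The subspace problem}\label{sec:5}

\subsection{Splitting off the bands}

\begin{lemma}\label{lem:split}
Let $(N,V)$ be an indecomposable object of $\cS$. Then either $N$ is a direct sum of non-periodic strings, or $N$ is indecomposable with $H(N)=0$, or $N\cong L_u[r]$ for some $u$ and $r$.
\end{lemma}

\begin{proof}
A summand of $N$ on which $H$ vanishes splits off. By Lemmas \ref{lem:perstring} and \ref{lem:band}, we may therefore assume that $N=N_0\oplus\bigoplus_{u,r}N_{u,r}$. Here $N_0$ is a sum of non-periodic strings, and $N_{u,r}$ is a sum of copies of $L_u[r]$. For a side $u$, arrange the summands of $H_u(N)$ in the order
$$H_u(N_{u,1}),\ H_u(N_{u,2}),\ \dots,\ H_u(N_0),\ \dots,\ H_u(N_{\sigma u,2}),\ H_u(N_{\sigma u,1}).$$
We claim that any linear map from one of these spaces to a later one is induced by a homomorphism which acts as zero on $H_{u'}$ for all $u'\neq u$. \smallskip

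Within one tube, Lemma \ref{lem:band} shows that the inclusions and surjections have this property. Let $Y$ be indecomposable and outside the tube of $L_u$. An element of $H_u(Y)$ is represented by a map $L_u\to Y$. Using the almost split sequences of the tube, we can extend this map to $L_u[r+1]$. Its restriction to $L_u[r]$ sends the generator of $H_u(L_u[r])$ to the given element. It is zero on $H_{\sigma u}$, because it factors through the inclusion. Dually, let $Y$ lie outside the tube of $L_{\sigma u}$. By Lemma \ref{lem:complex}, a linear form on $H_u(Y)$ is induced by a map $Y\to L_{\sigma u}$. Lift this map to $L_{\sigma u}[r+1]$ and compose with the surjection onto $L_{\sigma u}[r]$. The result induces the given form on $H_u$ and is zero on $H_{\sigma u}$. This proves the claim. \smallskip

Hence $\Aut(N)$ induces all block unitriangular transformations of $H_u(N)$ without affecting the other sides. We may thus assume that each $V_u$ is the sum of its intersections with the blocks. Since $(N,V)$ is indecomposable, $N$ equals $N_0$ or some $N_{u,r}$. In the latter case $N=L_u[r]\otimes E$, and $V$ is a pair of subspaces of $E$. Two subspaces have a common adapted basis, so $\dim E=1$.
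\end{proof}

\subsection{Separating the two ends}

Let $\cS_0$ be the full subcategory of $\cS$ where $N$ is a sum of non-periodic strings. The maps in Proposition \ref{prop:hom}(b) link the two ends of a string. We separate the ends by means of an auxiliary category $\cG$. \smallskip

An object of $\cG$ is a family $X$ of finite-dimensional spaces $X_{n,\xi}$, for $n\in\bZ$ and $\xi\in\Xi$, almost all zero. Put
$$H_u(X)=\bigoplus_{n\in\bZ,\ \xi\in\Xi_u}X_{n,\xi},\qquad W_\xi(X)=\bigoplus_{n\in\bZ}X_{n,\xi}.$$
A morphism $(h,\vf):X\to X'$ consists of linear maps $h_u:H_u(X)\to H_u(X')$ and $\vf_\xi:W_\xi(X)\to W_\xi(X')$ such that:
\begin{enumerate}
\item[(G1)] the component $X_{n,\xi}\to X'_{m,\eta}$ of $h$ vanishes unless $(n,\xi)\preceq(m,\eta)$;
\item[(G2)] the component $X_{n,\xi}\to X'_{m,\xi}$ of $\vf$ vanishes unless $n\leqslant m$;
\item[(G3)] if $m-n\in\{0,1\}$, then $h$ and $\vf$ have the same component $X_{n,\xi}\to X'_{m,\xi}$.
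\end{enumerate}
These conditions are preserved by composition. Indeed, if $m-n\leqslant 1$, then every label between $(n,\xi)$ and $(m,\xi)$ has ray $\xi$. Any $h$ satisfying (G1), and any $\vf$ satisfying (G2), is part of a morphism. A morphism is invertible if and only if its components $X_{n,\xi}\to X'_{n,\xi}$ are. \smallskip

A \emph{gluing} of $X$ is a family of isomorphisms $t_\xi:W_\xi(X)\to W_{\xi^*}(X)$ with $t_{\xi^*}=t_\xi^{-1}$. Let $\cS_1$ be the category of triples $(X,t,V)$, where $t$ is a gluing and $V_u\subseteq H_u(X)$ are subspaces. Its morphisms are the $(h,\vf)$ such that $h$ respects the subspaces and $\vf$ commutes with the gluings.

\begin{lemma}\label{lem:glue}
The isomorphism classes of indecomposable objects of $\cS_0$ and $\cS_1$ are in bijection.
\end{lemma}

\begin{proof}
Let $X(\xi;n,n^*)$ be the glued object with a copy of $K$ at each of the labels $(n,\xi)$ and $(n^*,\xi^*)$, and with $t_\xi=1$. Every glued object is isomorphic to a direct sum of these. To see this, choose a basis of each $W_\xi(X)$ adapted both to its filtration by levels and to the one transported from $W_{\xi^*}(X)$. \smallskip

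Consider a morphism between two such objects. The map $\vf$ is zero unless the target is of the form $X(\xi;m,m^*)$ with $n\leqslant m$ and $n^*\leqslant m^*$. In that case $\vf_\xi=\vf_{\xi^*}$ is an arbitrary scalar. By (G1) and (G3), the possible maps $h$ are then exactly those described in Proposition \ref{prop:hom}. \smallskip

Let $\cS'$ be the quotient of $\cS_0$ by the morphisms which act as zero on $H$. The quotient functor $\cS_0\to\cS'$ is a reduction. By what we have just shown, sending $X(\xi;n,n^*)$ to $N(\xi;n,n^*)$ and forgetting $\vf$ defines a reduction $\cS_1\to\cS'$.
\end{proof}

\subsection{The clan}

We now forget the gluing, and study pairs $(X,V)$ with $X$ in $\cG$. The poset $\bZ\times\Xi_u$ is the union of two chains, formed by the even and by the odd levels. For a poset of width two, an indecomposable subspace of a graded space, taken up to the transformations (G1), is very simple \cite{Kl,Si}. Either the space is one-dimensional, or it is spanned by two vectors with incomparable labels and the subspace is spanned by their sum. Two labels are incomparable exactly when they are $(n,\xi)$ and $(n+1,\eta)$ with $\eta<\xi$. So every pair $(X,V)$ is a direct sum of the following ones:
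\begin{itemize}
\item $I(n;\xi,\eta)=I(n;\eta,\xi)$, for $\eta<\xi$ on the same side, with basis vectors at $(n,\xi)$ and $(n+1,\eta)$, and $V$ spanned by their sum;
\item $I^+(n;\xi,\xi)$, with one basis vector at $(n,\xi)$, and $V$ the whole space;
\item $I^-(n;\xi,\xi)$, with one basis vector at $(n+1,\xi)$, and $V=0$.
\end{itemize}
This suggests a clan on the set $\Xi$. For $\xi\in\Xi_u$ put
\begin{equation}\label{eq:clan}
\fL_\xi=\{(n;\xi,\eta):\ n\in\bZ,\ \eta\in\Xi_u\},\qquad (n;\xi,\eta)^{-1}=(n;\eta,\xi),
\end{equation}
and order $\fL_\xi$ lexicographically by $(n,\eta)$. The special letters are the $(n;\xi,\xi)$. An indecomposable pair $I$ with $W_\xi(I)\neq 0$ has $\dim W_\xi(I)=1$, and it determines a letter in $\fL_\xi$.

\begin{lemma}\label{lem:letters}
Let $I,I'$ be indecomposable pairs from this list, with letters $\lambda,\lambda'\in\fL_\xi$.
\begin{enumerate}
\item[(1)] If $\lambda<\lambda'$, there is a morphism $I\to I'$ with $\vf_\xi\neq 0$ and $\vf_\zeta=0$ for all $\zeta\neq\xi$.
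\item[(2)] If $\lambda\geqslant\lambda'$ and $I\neq I'$, then $\vf_\xi=0$ for every morphism $I\to I'$.
\item[(3)] Every endomorphism of $I$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (3) holds because the labels of $I$ are incomparable and have different rays. Let $x\in I$ and $x'\in I'$ be the basis vectors with ray $\xi$, of levels $\ell$ and $\ell'$. Let $y$ and $y'$ be the other basis vectors, if they exist. Their rays differ from $\xi$. The objects whose vector $x$ has level $\ell$ are, in increasing order of their letters,
\begin{equation}\label{eq:row}
I^-(\ell-1;\xi,\xi),\qquad I(\ell-1;\xi,\eta)\ \ (\eta>\xi),\qquad I(\ell;\xi,\eta)\ \ (\eta<\xi),\qquad I^+(\ell;\xi,\xi).
\end{equation}
In the two middle families, $y$ has the label $(\ell-1,\eta)$ and $(\ell+1,\eta)$ respectively. These labels form a chain for $\preceq$, in the order displayed. Lists for different levels share a letter only in the case of $I^+(\ell;\xi,\xi)$ and $I^-(\ell;\xi,\xi)$, of levels $\ell$ and $\ell+1$. \smallskip

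If $\ell'<\ell$, then $\lambda\geqslant\lambda'$, and $\vf_\xi=0$ by (G2). If $\ell'\geqslant\ell+2$, then $\lambda<\lambda'$, and we take $h=0$ and $\vf(x)=x'$. In the two remaining cases, (G3) says that $\vf_\xi$ is the coefficient of $x'$ in $h(x)$. \smallskip

Let $\ell'=\ell+1$. If $y$ exists, its label precedes that of $x'$, and we take $h(x)=x'$ and $h(y)=-x'$. If $I$ has type $I^-$, take $h(x)=x'$. Let $I$ have type $I^+$. If $y'$ exists, the label of $x$ precedes that of $y'$, and we take $h(x)=x'+y'$. If $I'$ has type $I^+$, take $h(x)=x'$. If $I'$ has type $I^-$, then $\lambda=\lambda'$, and $h(x)$ must vanish. \smallskip

Let $\ell'=\ell$ and $I\neq I'$. If $I$ has type $I^-$ or $I'$ has type $I^+$, take $h(x)=x'$, and $h(y)=0$ if $y$ exists. Now $h(x)$ cannot involve $y'$, and $h(y)$ cannot involve $x'$. So $\vf_\xi=0$ if $I$ has type $I^+$ or $I'$ has type $I^-$. If both $y$ and $y'$ exist, then $h(x+y)\in K(x'+y')$ shows that $\vf_\xi$ equals the coefficient of $y'$ in $h(y)$. It can be non-zero exactly when the label of $y$ precedes that of $y'$, that is, when $\lambda<\lambda'$. Then $y$ and $y'$ have different rays, and we take $h(x)=x'$ and $h(y)=y'$. \smallskip

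In each map $h$ constructed above, the only non-zero component between vectors with equal rays is the one from $x$ to $x'$. So we may put $\vf_\zeta=0$ for $\zeta\neq\xi$.
\end{proof}

\begin{prop}\label{prop:clan}
There is a reduction from $\cS_1$ to the category of representations of the clan \eqref{eq:clan}.
\end{prop}

\begin{proof}
Let $(X,t,V)$ be an object, and choose a decomposition $(X,V)=\bigoplus_II\otimes E_I$ into indecomposable pairs. Then $W_\xi(X)$ is the direct sum of the spaces $E_I$ with $W_\xi(I)\neq 0$. Filter it by taking, for each $\lambda\in\fL_\xi$, the sum of those $E_I$ whose letter is at least $\lambda$. The subquotients at $(n;\xi,\eta)$ and $(n;\eta,\xi)$ are both equal to $E_{I(n;\xi,\eta)}$ when $\xi\neq\eta$. The subquotient at a special letter is $E_{I^+}\oplus E_{I^-}$. Identifying $W_\xi(X)$ with $W_{\xi^*}(X)$ by $t_\xi$, we obtain a representation of the clan. \smallskip

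By Lemma \ref{lem:letters}, a family of linear maps $\vf_\xi$ comes from a morphism of pairs if and only if it preserves the filtrations, induces the same map at mutually inverse letters, and respects the decompositions at the special letters. So $(h,\vf)\mapsto\vf$ defines a full functor. It is dense, since we can split the filtrations of any representation and reverse the construction. It clearly sends non-zero objects to non-zero objects.
\end{proof}

\section{Proof of Main Theorem}\label{sec:6}

\subsection{The proof}

By Proposition \ref{prop:subspace}, the indecomposable $\La$-modules other than the $S_j$, $j\in J$, correspond bijectively to the indecomposable objects $(N,V)$ of $\cS$, with $N$ the restriction to $\Ga$. Lemma \ref{lem:split} divides these into three disjoint classes. \smallskip

Suppose that $N$ is indecomposable and $H(N)=0$. By Lemmas \ref{lem:perstring} and \ref{lem:band} and Proposition \ref{prop:hom}, these are exactly the $\Ga$-modules listed in (ii). Each of them carries the single family $V=0$. \smallskip

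Suppose that $N=L_u[r]$. By Lemma \ref{lem:band}, each of $V_u$ and $V_{\sigma u}$ is zero or the whole space. The four resulting objects are indecomposable and pairwise non-isomorphic. This gives (iii). \smallskip

In the remaining case $(N,V)$ lies in $\cS_0$. By Lemma \ref{lem:glue} and Proposition \ref{prop:clan}, these objects correspond bijectively to the indecomposable representations of the clan \eqref{eq:clan}. A word of this clan is a periodic sequence of letters $\lambda_i=(n_i;\xi_i^*,\xi_{i+1})$. This is the same as a word in the sense of the introduction, with the same notion of inverse. Theorem \ref{thm:clan} now gives (iv), and the proof is complete. \qed

\subsection{The modules}\label{subsec:explicit}

Each step above can be reversed explicitly. A pair $(N,V)$ gives the module $Z$ with $Ze=N$ and with $Ze_j$ as in \eqref{eq:Zj}. The arrows ending at $j$ act by the projection of $C_{\sigma u}(N)$ onto the first summand. The arrows starting at $j$ act by $d$ on the first summand and by the inclusion on the second. \smallskip

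Let $w$ be a word of minimal period $k$ with $\xi_i^*\neq\xi_{i+1}$ for all $i$, and let $L$ be an indecomposable $K[T,T^{-1}]$-module. Give the larger of the rays $\xi_i^*$ and $\xi_{i+1}$ the level $n_i$, and the smaller one the level $n_i+1$. This assigns levels to both $\xi_i$ and $\xi_i^*$, and so determines a string $N_i$, with basis $v_i,v_i^*$ of $H(N_i)$. Then $Z(w,L)$ is given by
$$N=\bigoplus_{i=1}^kN_i\otimes L,\qquad V=\big\langle\, v_i^*\otimes z+v_{i+1}\otimes z\ \ (i<k),\quad v_k^*\otimes z+v_1\otimes Tz\ :\ z\in L\,\big\rangle .$$
For words with special letters, one starts from the canonical representation of the clan in \cite{Bo,CB2} and follows the proofs of Proposition \ref{prop:clan} and Lemma \ref{lem:glue}.

\subsection{Applications}

\begin{lemma}\label{lem:triang}
Every closed oriented surface with at least one puncture, other than a sphere with at most four punctures, has a triangulation which satisfies {\rm (A)--(C)} for all weights.
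\end{lemma}

\begin{proof}
In genus $h\geqslant 1$, start with the standard $4h$-gon, triangulated by the diagonals through one corner. There is one puncture, of valency $12h-6$. The $4h-2$ triangles lie in a row, so they can be paired. In genus zero, start with the tetrahedron, and let $J$ consist of two opposite edges. \smallskip

To add a puncture, subdivide a triangle into three. The new triangle containing the side in $J$ keeps its partner, and the other two are paired with each other. All valencies remain at least three, and some become at least four.
\end{proof}

\begin{cor}\label{cor:cluster}
For a surface as in Lemma \ref{lem:triang}, the indecomposable objects of the cluster category defined by the potential of Labardini-Fragoso are given by the list in the Main Theorem, for weights equal to one, together with one further object for each arc of the triangulation.
\end{cor}

\begin{proof}
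For the triangulation of Lemma \ref{lem:triang}, the Jacobian algebra of this potential \cite{LF} is a weighted surface algebra with all weights equal to one \cite{La,WSA}. Its module category is the quotient of the cluster category by a cluster-tilting object, which has one indecomposable summand for each arc \cite{Am}.
\end{proof}

Flips correspond to mutations of quivers with potentials \cite{LF}, and mutations induce bijections between the indecomposable decorated representations \cite{DWZ}. So the list also describes the modules over the Jacobian algebra of any other ideal triangulation of the same surface. \medskip

Finally, consider the sphere with three punctures, cut into two triangles by three arcs which join the punctures in pairs. Let the weights be $m_0,m_1,m_2\geqslant 2$, and let all parameters be $1$. The weighted surface algebra is the algebra $Q(3\mathcal K)$ of quaternion type from \cite{E}. Conditions (A)--(C) hold, with $J$ any single vertex. The algebra $\Ga$ is the Brauer graph algebra of a line with two edges and multiplicities $m_1,m_0,m_2$, and it has one face.

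\begin{cor}\label{cor:blocks}
Let $K$ have characteristic $2$. Let $B$ be a block of a finite group algebra with three simple modules and a generalized quaternion defect group of order $2^n$. Then the indecomposable non-projective $B$-modules are parametrized by the non-projective modules in the Main Theorem, for $\La=Q(3\mathcal K)$ with weights $2,2,2^{n-2}$.
\end{cor}

\begin{proof}
By \cite{Ho1,Ho2}, the block $B$ is derived equivalent to this algebra. Hence the two are stably equivalent \cite{Ric}.
\end{proof}

\end{document}
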